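\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Complete geodesic metrics for arbitrary prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\te$ represent a big class on a compact K\"ahler manifold $X$, and let
$\phi$ be any model potential of positive mass. We prove that
$(\E^p(X,\te,\phi),d_p)$ is a complete geodesic metric space for
$1\le p\le\infty$, and that it is CAT(0) for $p=2$. This answers a question of
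Xia. The $L^p$ norm can be replaced by any rearrangement invariant norm. The
resulting space is always complete, geodesic and Busemann convex, and its
modulus of convexity equals that of the norm. For $0\le p<1$ we obtain complete
metrics that are not geodesic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n\ge1$.
Chen \cite{Che00} proved that the Riemannian structure of Mabuchi, Semmes and
Donaldson induces a distance on the space of K\"ahler potentials. Darvas
\cite{Dar17,Dar15} identified the completion of this distance, and of its $L^p$
and Orlicz analogues, with finite energy classes, and showed that weak geodesics
are metric geodesics there. In a K\"ahler class the theory was later extended to
concave weights by Darvas \cite{Dar21}, and to rearrangement invariant
Lagrangians by Lempert \cite{Lem20,Lem22}.

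For degenerate classes, the metric $d_1$ was constructed in \cite{DDL18b}, and
$d_p$ was constructed for big and nef classes in \cite{DNL20}. Gupta
\cite{Gup24a} proved that $\E^p(X,\te)$, $1\le p<\infty$, is a complete geodesic
space for every big class, and that it is uniformly convex if $p>1$. He proved
the same for $\E^p(X,\te,\phi)$ when $\phi$ has analytic singularities. For a
general model potential $\phi$ the case $p=1$ is well understood
\cite{Tru22,Xia26}. For $p>1$, Xia \cite{Xia19} defined a locally complete metric
$d_p$ and asked whether it is geodesic. As far as we know, this has remained open.
The method of \cite{Gup24a} uses approximation by analytic singularity types,
and a general model potential has no such approximation \cite{DX22}.

We remove the restrictions on both the singularity type and the norm. Throughout,
$\te$ is a smooth closed real $(1,1)$-form in a big class, and $\phi$ is a model
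potential with $V=\int_X\te_\phi^n>0$. We write $\E=\E(X,\te,\phi)$ for the
relative full mass class, $\E^\infty$ for the set of $u\in\E$ with $u-\phi$
bounded, $\mu_u=V^{-1}\te_u^n$, and $u\wedge v$ for the rooftop envelope. To
$u,v\in\E$ we attach the decreasing function $\rho(u,v):(0,1)\to\R$ determined by
\begin{equation}\label{eq:rise}
|\{\rho(u,v)>\tau\}|=\mu_{u\wedge(v-\tau)}\big(\{u\wedge(v-\tau)=u\}\big)
\quad\text{for all but countably many }\tau\in\R .
\end{equation}
Following \cite{Lem22}, we call it the \emph{rise} from $u$ to $v$.

By an \emph{invariant norm} we mean a rearrangement invariant Banach function
norm $N$ on $(0,1)$ with $N(1)=1$; see Section~\ref{sub:rearr}. Examples are the
$L^p$ norms for $1\le p\le\infty$, and all Orlicz and Lorentz norms. We write
$N(f;\mu)$ for the norm of a function $f$ on a probability space with measure
$\mu$, and set
\[
\E_N=\{u\in\E: N(u-\phi;\mu_u)<\infty\},\qquad d_N(u,v)=N(\rho(u,v)).
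\]
For the $L^p$ norm we write $(\E^p,d_p)$. Thus $\E^p=\E^p(X,\te,\phi)$.

\begin{thm}\label{thm:main}
For every invariant norm $N$, the space $(\E_N,d_N)$ is a complete geodesic
metric space, and weak geodesics are metric geodesics. If $u,v\in\E^\infty$, then
\begin{equation}\label{eq:length}
d_N(u,v)=\inf_\gamma\int_0^1N(\dot\gamma_t;\mu_{\gamma_t})\,dt,
\end{equation}
where $\gamma$ runs over the paths from $u$ to $v$ in $\E^\infty$ that are
piecewise $C^1$ for the supremum norm.
\end{thm}

Up to normalization of the volume, $d_p$ is the metric of \cite{Gup24a} and
\cite{Xia19}; see Section~\ref{sub:lit}. So Theorem~\ref{thm:main} answers Xia's
question, and improves local completeness to completeness.

We can also describe what happens for $p<1$. A \emph{concave weight} is a
continuous increasing concave function $\chi\not\equiv0$ on $[0,\infty)$ with
$\chi(0)=0$. It may be bounded. Put
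\[
\E_\chi=\Big\{u\in\E:\int_X\chi(|u-\phi|)\,d\mu_u<\infty\Big\},\qquad
d_\chi(u,v)=\int_0^1\chi(|\rho(u,v)|).
\]
We write $(\E^p,d_p)$ when $\chi(t)=t^p$ with $0<p<1$, and $(\E^0,d_0)$ when
$\chi(t)=\min(t,1)$. Note that $\E^0$ is all of $\E$.

\begin{thm}\label{thm:low}
For every concave weight $\chi$, the space $(\E_\chi,d_\chi)$ is a complete metric
space. In particular $(\E^p,d_p)$ is complete for all $p\in[0,\infty]$. It is
geodesic if and only if $p\ge1$.
\end{thm}

For unbounded weights, the first statement is due to Darvas \cite{Dar21} in the
K\"ahler case. In the relative setting, a complete metrizable topology on
$\E_\chi$ was obtained for such weights in \cite{Gup22}.

\subsection{Uniform convexity}
Our convexity results come from a statement that involves no norm: every
triangle is thinner than a triangle in a linear space of functions. Below,
$f^\star$ is the decreasing rearrangement of $f$, and $\prec$ denotes
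majorization.

\begin{thm}\label{thm:triangle}
Let $u_t$ and $v_t$, $t\in[0,1]$, be weak geodesics in $\E^1$.
\begin{enumerate}
\item[(i)] $\rho(u_t,v_t)\prec(1-t)\rho(u_0,v_0)+t\rho(u_1,v_1)$.
\item[(ii)] For $u\in\E^1$ and $\la\in(0,1)$ there are $\xi,\zeta\in L^1(0,1)$ with
\[
\xi^\star=\rho(v_0,v_1),\qquad \zeta^\star=\rho(v_\la,u),\qquad
\zeta-(t-\la)\xi\prec\rho(v_t,u)\quad\text{for all }t\in[0,1].
\]
\end{enumerate}
\end{thm}

For $0<\ee<2$ define the moduli of convexity
\begin{align*}
\delta_N(\ee)&=\inf\big\{1-N(\tfrac{a+b}2): N(a),N(b)\le1,\ N(a-b)>\ee\big\},\\
\delta_{\E_N}(\ee)&=\inf\big\{1-R^{-1}d_N(u,v_{1/2}):
d_N(u,v_0),d_N(u,v_1)\le R,\ d_N(v_0,v_1)>\ee R\big\}.
\end{align*}
In the second line $R>0$, $u\in\E_N$, and $v_t$ is a weak geodesic in $\E_N$.

\begin{thm}\label{thm:convex}
Let $N$ be an invariant norm.
\begin{enumerate}
\item[(i)] Weak geodesics in $\E_N$ satisfy
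$d_N(u_t,v_t)\le(1-t)d_N(u_0,v_0)+td_N(u_1,v_1)$.
\item[(ii)] $\delta_{\E_N}=\delta_N$. So $\E_N$ is uniformly convex along weak
geodesics if and only if $N$ is uniformly convex.
\item[(iii)] If $N$ is strictly convex, weak geodesics are the only metric
geodesics.
\item[(iv)] For $u\in\E^p$ and a weak geodesic $v_\la$ in $\E^p$,
\begin{align*}
d_p(u,v_\la)^2&\le(1-\la)d_p(u,v_0)^2+\la d_p(u,v_1)^2
-(p-1)\la(1-\la)d_p(v_0,v_1)^2&&(1<p\le2),\\
d_p(u,v_\la)^p&\le(1-\la)d_p(u,v_0)^p+\la d_p(u,v_1)^p
-(\la(1-\la))^{p/2}d_p(v_0,v_1)^p&&(2\le p<\infty).
\end{align*}
In particular, $\E^2(X,\te,\phi)$ is a complete CAT(0) space.
\end{enumerate}
\end{thm}

The inequalities in (iv) are due to Darvas--Lu \cite{DL20} for K\"ahler classes,
and to Gupta \cite{Gup24a} for minimal or analytic singularities. For
$\E^p(X,\te)$, part (i) is proved in \cite{Gup24b}. We have not found
Theorem~\ref{thm:triangle}(ii) or the equality $\delta_{\E_N}=\delta_N$ in the
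literature, even for K\"ahler classes.

\subsection{Strategy of the proof}
We use neither approximation by K\"ahler classes nor regularity theory for
geodesics. In the K\"ahler case, Darvas showed that the initial velocity of the
geodesic from $w$ to $u$ is at least $\tau$ exactly on the contact set
$\{w\wedge(u-\tau)=w\}$. The law of this velocity is the measure of Berndtsson
\cite{Ber09}, and its rearrangement is Lempert's rise. For rough potentials the
velocity can have the wrong law \cite{Dar17,Lem22}. The reason is that
$\mu_{w\wedge(u-\tau)}$ may carry only a fraction of $\mu_w$ on the contact set.

We record this fraction in an extra variable. This gives a substitute $L_wu$ for
the velocity, which is a function on $X\times(0,1)$. The map $L_w$ preserves
order, commutes with constants, and has the Monge--Amp\`ere energy as its
integral. By the observation of Crandall--Tartar \cite{CT80}, such a map is a
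contraction. Next, Moreau's regularization \cite{Mor65} in the time variable
provides base points $w$ at which $L_w$ maps a given geodesic almost onto a
straight line. Then $L_w$ acts like the retraction of a Euclidean building onto
an apartment, and Theorem~\ref{thm:triangle}(ii) follows.

\subsection{Organization}
Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:rise}
constructs $L_w$ and the rise. Section~\ref{sec:metric} treats the triangle
inequality and completeness. Section~\ref{sec:prop} finishes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:low}, and Section~\ref{sec:convex} proves
Theorems~\ref{thm:triangle} and~\ref{thm:convex}.

\section{Preliminaries}\label{sec:prelim}

Monotonicity is always meant in the weak sense. Differences of potentials are
considered outside pluripolar sets, which are null for all the measures $\mu_u$.

\subsection{Prescribed singularity setting}
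Let $P(f)$ be the largest $\te$-psh function lying below $f$ outside a pluripolar
set, so that $u\wedge v=P(\min(u,v))$. Write $u\preceq\phi$ if $u-\phi$ is bounded
above. Since $\phi$ is a model potential, $u\preceq\phi$ implies
$u\le\phi+\sup_Xu$. The class $\E$ consists of the $\te$-psh functions
$u\preceq\phi$ with $\int_X\te_u^n=V$, where $\te_u^n$ is the non-pluripolar
product.

The following facts hold for every model potential of positive mass. See
\cite{DDL18a} and \cite[Chapters 2, 3 and 5]{DDL23}; for stability under $\wedge$
see also \cite{Xia19,Gup22}.

\begin{enumerate}
\item[(P1)] If $u=v$ on a plurifine open set $O$, then
$\one_O\te_u^n=\one_O\te_v^n$.
\item[(P2)] If $u\le v$, then $\one_{\{u=v\}}\te_u^n\le\one_{\{u=v\}}\te_v^n$.
\item[(P3)] If $f$ is quasi-continuous and $P(f)\not\equiv-\infty$, then
$\te^n_{P(f)}$ is carried by $\{P(f)=f\}$.
\item[(P4)] If $u\preceq\phi$, then $\int_X\te_u^n\le V$. The classes $\E$ and
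$\E^1$ are convex and stable under $\wedge$. Each contains every $\te$-psh
function $v\preceq\phi$ that lies above one of its elements.
\item[(P5)] Let $u,v\in\E$. Then $\mu_v(u<v)\le\mu_u(u<v)$. If $\mu_u(u<v)=0$,
then $u\ge v$. If $\mu_u=\mu_v$, then $u-v$ is constant.
\item[(P6)] Let $u_j,u\in\E$, and let $b_j,b$ be uniformly bounded and
quasi-continuous. If $u_j\to u$ and $b_j\to b$ in capacity, then
$\int b_j\,d\mu_{u_j}\to\int b\,d\mu_u$. Monotone convergence of potentials
implies convergence in capacity.
\item[(P7)] The relative Monge--Amp\`ere energy $I:\E^1\to\R$, divided by $V$,
satisfies
\[
\int_X(v-u)\,d\mu_v\le I(v)-I(u)\le\int_X(v-u)\,d\mu_u,
\]
and both integrals are finite.
\end{enumerate}

\subsection{Weak geodesics}
Let $S=\{0<\operatorname{Re}z<1\}$. A path $w_t$ is a subgeodesic if
$(x,z)\mapsto w_{\operatorname{Re}z}(x)$ is psh on $X\times S$ with respect to the
pullback of $\te$. The weak geodesic $v_t$ joining $v_0,v_1\in\E$ is the supremum
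of the subgeodesics with $\limsup_{t\to i}w_t\le v_i$ for $i=0,1$. We recall its
standard properties; compare \cite[Section 2]{Gup24a}.

It is itself a subgeodesic, hence convex in $t$. It increases with its endpoints.
Adding constants $a_0,a_1$ to the endpoints adds $(1-t)a_0+ta_1$ to $v_t$. If
$v_i^j\searrow v_i$ for $i=0,1$, then $v_t^j\searrow v_t$. For all $\tau\in\R$,
\begin{equation}\label{eq:sandwich}
v_0\wedge(v_1-\tau)+t\tau\le v_t\le(1-t)v_0+tv_1 .
\end{equation}
If $v_0,v_1\in\E^\infty$ and $|v_0-v_1|\le A$, then $|v_s-v_t|\le A|s-t|$. In this
case Kiselman's minimum principle \cite{Kis78} gives
\begin{equation}\label{eq:kis}
\min_{s\in[0,1]}\big(v_s+c(s)\big)\in\E^\infty
\quad\text{for every continuous convex }c:[0,1]\to\R .
\end{equation}

\subsection{Rearrangements and invariant norms}\label{sub:rearr}
For a real function $f$ on a probability space, $f^\star$ is the decreasing
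function on $(0,1)$ with the same law. We identify functions that agree almost
everywhere. Convergence in law of $f_j$ is equivalent to a.e.\ convergence of
$f_j^\star$, and $f\mapsto f^\star$ is a contraction in $L^1$. For integrable
$f,g$ we write $f\prec g$ if
\[
\int f=\int g\quad\text{and}\quad\int(f-\tau)_+\le\int(g-\tau)_+\quad\text{for all }\tau\in\R.
\]
We have $\int_0^sf^\star=\min_\tau\big(s\tau+\int(f-\tau)_+\big)$. The relation
$f\prec g$ is equivalent to $\int_0^sf^\star\le\int_0^sg^\star$ for all $s$, with
equality at $s=1$.

An invariant norm is a norm with values in $[0,\infty]$ that depends only on the
law of $|f|$, increases with $|f|$, satisfies $N(f_j)\nearrow N(f)$ when
$0\le f_j\nearrow f$, and obeys $\|f\|_1\le N(f)\le\|f\|_\infty$. By
\cite[Chapter 2, Section 4]{BS88}, there is a family $K$ of bounded decreasing
functions $k\ge0$ such that
\begin{equation}\label{eq:dual}
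N(f)=\sup_{k\in K}\int_0^1|f|^\star k .
\end{equation}
Hence $N$ is lower semicontinuous for convergence in law, and
\begin{equation}\label{eq:hlp}
\int_0^s|f|^\star\le C\int_0^s|g|^\star\ \text{ for all }s
\quad\Longrightarrow\quad N(f)\le CN(g).
\end{equation}
In particular, $f\prec g$ implies $N(f)\le N(g)$.

\section{The rise between two potentials}\label{sec:rise}

\subsection{A substitute for the initial velocity}
For $w,u\in\E$ and $\tau\in\R$ put
\[
\nu^\tau_{w,u}=\one_{\{w\wedge(u-\tau)=w\}}\,\mu_{w\wedge(u-\tau)},\qquad
m_{w,u}(\tau)=\nu^\tau_{w,u}(X).
\]

\begin{lem}\label{lem:nu}
\begin{enumerate}
\item[(i)] $\nu^\tau_{w,u}\le\mu_w$, and $\nu^\tau_{w,u}$ is carried by
$\{u-w\ge\tau\}$.
\item[(ii)] If $y\in\E$ and $y\le w\wedge(u-\tau)$, then
$\one_{\{y=w\}}\mu_y\le\nu^\tau_{w,u}$. In particular $\nu^\tau_{w,u}$ increases
with $u$ and decreases with $\tau$.
\item[(iii)] $m_{w,u}(\tau)+m_{u,w}(-\tau)=1$ for all but countably many $\tau$.
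\end{enumerate}
\end{lem}

\begin{proof}
Let $z=w\wedge(u-\tau)$. Part (i) is (P2) for $z\le w$. Part (ii) is (P2) for
$y\le z$, because $y=z=w$ on $\{y=w\}$. For (iii), note that
$u\wedge(w+\tau)=z+\tau$, so $m_{u,w}(-\tau)=\mu_z(z=u-\tau)$. By (P3) the sets
$\{z=w\}$ and $\{z=u-\tau\}$ together carry $\mu_z$. By (i) their intersection has
measure at most $\mu_w(u-w=\tau)$, which is zero for all but countably many $\tau$.
\end{proof}

By (i) and (iii), $m_{w,u}$ tends to $0$ at $+\infty$ and to $1$ at $-\infty$. So
the densities $g_\tau=d\nu^\tau_{w,u}/d\mu_w$ decrease from $1$ to $0$ almost
everywhere as $\tau$ runs through $\mathbb Q$.

\begin{mydef}
Equip $X\times(0,1)$ with the probability measure $\mu_w\otimes dr$, and define
\[
L_wu(x,r)=\sup\{\tau\in\mathbb Q: r<g_\tau(x)\},\qquad \rho(w,u)=(L_wu)^\star .
\]
\end{mydef}

The function $L_wu$ is finite a.e. For every real $\tau$ we have, up to null sets,
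\begin{equation}\label{eq:level}
\{L_wu>\tau\}\subset\{r<g_\tau(x)\}\subset\{L_wu\ge\tau\}.
\end{equation}
These inclusions determine $L_wu$, and they give \eqref{eq:rise}.

\begin{lem}\label{lem:basic}
Let $u,w\in\E$ and $c\in\R$.
\begin{enumerate}
\item[(i)] $L_w$ is increasing, $L_ww=0$, $L_w(u+c)=L_wu+c$, and $L_wu\le u-w$.
\item[(ii)] $\rho(u,w)(s)=-\rho(w,u)(1-s)$. Hence $\rho(w,u)$ decreases with $w$,
and $\rho(w+c,u)=\rho(w,u)-c$.
\item[(iii)] $\rho(w,w\wedge u)=\min(\rho(w,u),0)$ and
$\rho(w\wedge u,u)=\rho(w,u)_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:nu} and \eqref{eq:level}. The
measure $\nu^\tau_{w,w\wedge u}$ vanishes for $\tau>0$. For $\tau\le0$ it equals
$\nu^\tau_{w,u}$, because $w\wedge(w\wedge u-\tau)=w\wedge(u-\tau)$. This proves
the first formula in (iii). The second follows by exchanging $u$ and $w$ and using
(ii).
\end{proof}

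In particular, $\|\rho(u,v)-\rho(u',v')\|_\infty\le\sup|u-u'|+\sup|v-v'|$.

\subsection{Monge--Amp\`ere energy and the contraction property}
The next computation is close to the one used for $d_1$ in \cite{DDL18b}.

\begin{thm}\label{thm:energy}
For $w,u\in\E^1$ and $\tau\in\R$,
\[
\int_0^1(\rho(w,u)-\tau)_+=I(u)-I\big((w+\tau)\wedge u\big),\qquad
\int_0^1\rho(w,u)=I(u)-I(w).
\]
\end{thm}

\begin{proof}
Let $z_\tau=(w+\tau)\wedge u$, $F(\tau)=I(z_\tau)$ and $m=m_{w,u}$. Then
$\mu_{z_\tau}(z_\tau=w+\tau)=m(\tau)$, and the rest of $\mu_{z_\tau}$ is carried by
$\{z_\tau=u\}$. For $h>0$ the function $z_{\tau+h}-z_\tau$ takes values in $[0,h]$.
It vanishes on $\{z_\tau=u\}$ and equals $h$ on $\{z_{\tau+h}=w+\tau+h\}$. So (P7)
gives
\[
h\,m(\tau+h)\le F(\tau+h)-F(\tau)\le h\,m(\tau).
\]
Thus $F$ is Lipschitz and $F'=m$ a.e. By (P7) and Lemma~\ref{lem:nu}(i),
\[
0\le I(u)-F(T)\le\int_X(u-z_T)\,d\mu_{z_T}\le\int_X(u-w-T)_+\,d\mu_w
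\longrightarrow0\quad\text{as }T\to\infty.
\]
Hence $I(u)-F(\tau)=\int_\tau^\infty m$, which is the first formula. For the
second, apply the first with $\tau=0$ to $(w,u)$ and to $(u,w)$, and subtract.
\end{proof}

\begin{thm}\label{thm:contr}
For $u,v,w\in\E^1$,
\[
L_wv-L_wu\prec\rho(u,v)\qquad\text{and}\qquad\rho(w,v)-\rho(w,u)\prec\rho(u,v).
\]
\end{thm}

\begin{proof}
Let $T$ be $L_w$ or $\rho(w,\cdot)$. Then $T$ is increasing, commutes with
constants, and $\int Ty=I(y)-I(w)$ for $y\in\E^1$. In particular $Tv-Tu$ and
$\rho(u,v)$ have the same integral. For $z=(u+\tau)\wedge v$ we have
$Tz\le\min(Tu+\tau,Tv)$, so $(Tv-Tu-\tau)_+\le Tv-Tz$. Integrating,
\[
\int(Tv-Tu-\tau)_+\le I(v)-I(z)=\int_0^1(\rho(u,v)-\tau)_+ .\qedhere
\]
\end{proof}

The second relation is the analogue of Lidskii's theorem on eigenvalues. An $L^p$
inequality of Lidskii type for K\"ahler classes appears in \cite{DLR20}, and the
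analogue of Ky Fan's inequality appears in \cite{Lem22}.

\subsection{Estimates in the full mass class}

\begin{lem}\label{lem:compare}
For $u,v\in\E$ and $\tau\ge0$,
\[
(\mu_u+\mu_v)(|u-v|>4\tau)\le4^n\,|\{|\rho(u,v)|>\tau\}|.
\]
In particular, $\rho(u,v)=0$ only if $u=v$.
\end{lem}

\begin{proof}
Let $h=(u+v)/2$. By multilinearity, $\mu_u+\mu_v\le2^n\mu_h$.

Suppose first that $u\le v$, and let $z=(u+\tau)\wedge v$. Then
$\{v-u>2\tau\}\subset\{z<h\}\subset\{z<v\}$. By (P5) and (P3),
\[
\mu_u(v-u>2\tau)\le2^n\mu_h(z<h)\le2^n\mu_z(z<v)\le2^nm_{u,v}(\tau).
\]
By \eqref{eq:rise} and right continuity in $\tau$, we may replace $m_{u,v}(\tau)$
by $|\{\rho(u,v)>\tau\}|$.

In general let $y=u\wedge v$. Then
\[
\{|u-v|>4\tau\}\subset\{y+2\tau<h\}\subset\{u-y>2\tau\}\cup\{v-y>2\tau\}.
\]
By (P5) and the first case, the left side of the claim is at most
\[
2^n\mu_y(y+2\tau<h)\le4^n\big(|\{\rho(y,u)>\tau\}|+|\{\rho(y,v)>\tau\}|\big).
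\]
Lemma~\ref{lem:basic}(iii) finishes the estimate. The last statement follows from
the case $\tau=0$ and the domination principle in (P5).
\end{proof}

\begin{lem}\label{lem:weyl}
For $u,v,w\in\E$ and $a,b\in\R$,
\[
|\{\rho(u,w)>a+b\}|\le|\{\rho(u,v)>a\}|+|\{\rho(v,w)>b\}|.
\]
\end{lem}

\begin{proof}
Let $y=(u+a+b)\wedge(v+b)\wedge w$. By (P3), $\mu_y$ is carried by the three sets
on which $y$ touches one of these functions. Applying Lemma~\ref{lem:nu}(ii) to
each set gives
\[
1\le m_{u,v}(a)+m_{v,w}(b)+m_{w,u}(-a-b).
\]
By Lemma~\ref{lem:nu}(iii), this is the claim when $a$, $b$ and $a+b$ avoid a
countable set. The general case follows by right continuity.
\end{proof}

\begin{lem}\label{lem:cont}
\begin{enumerate}
\item[(i)] If $d_0(u_j,u)\to0$ and $d_0(v_j,v)\to0$, then
$\rho(u_j,v_j)\to\rho(u,v)$ a.e.
\item[(ii)] If $u_j\in\E$ decreases to $u\in\E$, or increases to $u\in\E$ outside a
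pluripolar set, then $d_0(u_j,u)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\ee>0$, two applications of Lemma~\ref{lem:weyl} give
$|\{\rho(u_j,v_j)>\tau+2\ee\}|\le|\{\rho(u,v)>\tau\}|+o(1)$. The same holds with
the two pairs exchanged. This is convergence in law.

(ii) We use Lemma~\ref{lem:basic}(i). In the decreasing case,
$d_0(u,u_j)\le\int\min(u_j-u,1)\,d\mu_u\to0$. In the increasing case,
$d_0(u_j,u)\le\int\min(u-u_j,1)\,d\mu_{u_j}$, which tends to $0$ by (P6).
\end{proof}

\section{Metrics on $\E_N$ and $\E_\chi$}\label{sec:metric}

The quantities $d_N$ and $d_\chi$ are defined on $\E\times\E$, with values in
$[0,\infty]$. They are symmetric by Lemma~\ref{lem:basic}(ii), and they separate
points by Lemma~\ref{lem:compare}.

\subsection{The triangle inequality}

\begin{thm}\label{thm:metric}
We have $\E_N=\{u\in\E:d_N(\phi,u)<\infty\}$ and
$\E_\chi=\{u\in\E:d_\chi(\phi,u)<\infty\}$. The triangle inequality holds for $d_N$
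on $\E^1\supset\E_N$, and for $d_\chi$ on $\E$. Hence $(\E_N,d_N)$ and
$(\E_\chi,d_\chi)$ are metric spaces.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}, $\rho(\phi,u)$ is bounded above and
$\rho(u,\phi)\le(\phi-u)^\star$, the rearrangement being taken for $\mu_u$.
Conversely, Lemma~\ref{lem:compare} gives
$|u-\phi|^\star(s)\le4|\rho(\phi,u)|^\star(4^{-n}s)$. By \eqref{eq:hlp} and
$\chi(4t)\le4\chi(t)$, we get
\[
N(u-\phi;\mu_u)\le4^{n+1}d_N(\phi,u),\qquad
\int_X\chi(|u-\phi|)\,d\mu_u\le4^{n+1}d_\chi(\phi,u).
\]
This identifies the two classes. For $u,v,w\in\E^1$, Theorem~\ref{thm:contr} gives
\begin{equation}\label{eq:lidskii}
N\big(\rho(w,v)-\rho(w,u)\big)\le d_N(u,v),
\end{equation}
and the triangle inequality for $d_N$ follows.

For $a>0$ put $D_a(u,v)=\int_0^1\min(\rho(u,v)_+,a)$. We claim that
\begin{equation}\label{eq:Da}
D_a(u,w)\le D_a(u,v)+D_a(v,w).
\end{equation}
By Lemma~\ref{lem:cont} we may replace each potential by its maximum with
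$\phi-j$, so assume that they lie in $\E^\infty$. Theorem~\ref{thm:energy} gives
$D_a(u,v)=I((u+a)\wedge v)-I(u\wedge v)$.

Suppose first that $u\le v\le w$. Put $x=u+a$ and $v'=(v+a)\wedge w$. Then $v'\ge v$
and $x\wedge w=x\wedge v'$. Since $I(y)-I(x\wedge y)=\int\rho(x,y)_+$ increases
with $y$,
\[
D_a(u,w)-D_a(u,v)=I(x\wedge v')-I(x\wedge v)\le I(v')-I(v)=D_a(v,w).
\]
In general put $y=v\wedge w$. By Lemma~\ref{lem:basic} and the ordered case,
\[
D_a(u,w)\le D_a(u\wedge y,w)\le D_a(u\wedge y,y)+D_a(y,w)=D_a(u,y)+D_a(v,w).
\]
As $D_a(u,y)\le D_a(u,v)$, this proves \eqref{eq:Da}. Adding the inequality for the
reversed triple gives the triangle inequality for $\chi(t)=\min(t,a)$. Letting
$a\to\infty$ gives it for $\chi(t)=t$. Finally, every concave weight has the form
$ct+\int_{(0,\infty)}\min(t,a)\,d\kappa(a)$, with $c\ge0$ and $\kappa$ a positive
measure.
\end{proof}

If $u_j\searrow u$ in $\E^p$ and $1\le p<\infty$, then
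$0\le\rho(u,u_j)\le\rho(u,u_1)\in L^p$. By Lemma~\ref{lem:cont} and dominated
convergence,
\begin{equation}\label{eq:dec}
d_p(u_j,u)\to0 .
\end{equation}
In particular $\E^\infty$ is dense in $\E^p$.

\subsection{Completeness}
We follow the scheme of iterated rooftop envelopes from \cite{Dar17}, but apply it
to the weakest metric $d_0$.

\begin{thm}\label{thm:complete}
The spaces $(\E_N,d_N)$ and $(\E_\chi,d_\chi)$ are complete.
\end{thm}

\begin{proof}
\emph{Step 1: monotone $d_0$-Cauchy sequences converge.} Let $x_k\in\E$ be such a
sequence. By Lemma~\ref{lem:weyl},
\[
|\{|\rho(\phi,x_k)|>\tau+1\}|\le|\{|\rho(\phi,x_l)|>\tau\}|+d_0(x_l,x_k).
\]
So the laws of $\rho(\phi,x_k)$ are tight. By Lemma~\ref{lem:compare},
\[
\eta(T):=\sup_k\,(\mu_\phi+\mu_{x_k})(|x_k-\phi|>T)\longrightarrow0
\quad\text{as }T\to\infty .
\]
By Lemma~\ref{lem:cont}(ii), it suffices to show that $x_k$ has a monotone limit in
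$\E$.

If $x_k$ increases, then $\sup_kx_k<\infty$ holds $\mu_\phi$-a.e., hence on a
non-pluripolar set. So $\sup_Xx_k$ is bounded. The regularized limit is then
$\preceq\phi$, and it lies in $\E$ by (P4).

If $x_k$ decreases, then $\sup_Xx_k$ is bounded below, because
$x_k\le\phi+\sup_Xx_k$ and $\eta(T)\to0$. So $x=\lim x_k$ is $\te$-psh. Put
\[
x_k'=\max(x_k,\phi-T-1),\qquad b_k=\min(1,x_k'-\phi+T+1),
\]
and define $x'$ and $b$ from $x$ in the same way. By (P1) and (P6),
\[
V^{-1}\int_X\te_x^n\ge\int_Xb\,d\mu_{x'}=\lim_k\int_Xb_k\,d\mu_{x_k'}
=\lim_k\int_Xb_k\,d\mu_{x_k}\ge1-\eta(T).
\]
Letting $T\to\infty$ shows that $x\in\E$.

\emph{Step 2: $(\E,d_0)$ is complete.} It suffices to treat a sequence with
$d_0(u_j,u_{j+1})\le2^{-j}$. For $k\ge j$ let $y_{j,k}=u_j\wedge\dots\wedge u_k$. By
Lemma~\ref{lem:basic},
\[
\rho(y_{j,k+1},y_{j,k})=\rho(u_{k+1},y_{j,k})_+\le\rho(u_{k+1},u_k)_+ .
\]
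Hence $d_0(y_{j,k+1},y_{j,k})\le2^{-k}$. By Step 1, $y_{j,k}$ decreases to some
$y_j\in\E$ with $d_0(u_j,y_j)\le2^{1-j}$. The sequence $y_j$ is increasing and
Cauchy. By Step 1 again it converges, and so does $u_j$.

\emph{Step 3.} Let $d$ be $d_N$ or $d_\chi$. Since $d_N\ge d_0$ and
$d_\chi\ge\chi(1)d_0$, a $d$-Cauchy sequence $u_j$ has a $d_0$-limit $u\in\E$. By
Lemma~\ref{lem:cont}(i) and lower semicontinuity,
$d(u_j,u)\le\liminf_kd(u_j,u_k)$, and this tends to $0$. For $d=d_\chi$, the triangle
inequality gives $u\in\E_\chi$. For $d=d_N$, the case $\chi(t)=t$ gives $u\in\E^1$,
and then the triangle inequality gives $u\in\E_N$.
\end{proof}

\section{Properties of the metric}\label{sec:prop}

\subsection{Weak geodesics are metric geodesics}\label{sub:geod}
Let $v_0,v_1\in\E^\infty$ with $|v_0-v_1|\le A$, and let $v_t$ be the weak geodesic.
For $\ee>0$ and $t\in[0,1]$ define
\begin{equation}\label{eq:moreau}
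f_t=\min_{s\in[0,1]}\Big(v_s+\frac{(t-s)^2}{2\ee}\Big),\qquad
\delta=\frac{\ee A^2}2 .
\end{equation}
Then $f_t\in\E^\infty$ by \eqref{eq:kis}, and $v_t-\delta\le f_t\le v_t$.

At each point of $\{\phi>-\infty\}$, the function $t\mapsto f_t$ is the Moreau
envelope of an $A$-Lipschitz convex function on $[0,1]$. So it is convex and
differentiable, $|\dot f_t|\le A$, and $\dot f_t$ is $\ee^{-1}$-Lipschitz in $t$. In
particular $f$ is a $C^1$ path for the supremum norm. Being a uniform limit of
difference quotients, $\dot f_t$ is plurifine continuous on $\{\phi>-\infty\}$.

\begin{lem}\label{lem:calib}
For $\la,t\in[0,1]$ we have $L_{f_\la}f_t\ge(t-\la)\dot f_\la$.
\end{lem}

\begin{proof}
Fix $\tau\in\mathbb Q$. Put $\gamma_r=f_{\la+r(t-\la)}$ and
$h=\min_{r\in[0,1]}(\gamma_r-r\tau)$. Then $h=\min_s(v_s+c(s))$, where
\[
c(s)=\min_{r\in[0,1]}\Big(\frac{(\la+r(t-\la)-s)^2}{2\ee}-r\tau\Big).
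\]
The function $c$ is convex, being a partial minimum of a convex function. By
\eqref{eq:kis}, $h$ is $\te$-psh, so $h\le f_\la\wedge(f_t-\tau)\le f_\la$.

On the plurifine open set $O=\{\phi>-\infty,\ (t-\la)\dot f_\la>\tau\}$, convexity in
$r$ gives $h=f_\la$. Thus $f_\la\wedge(f_t-\tau)=f_\la$ on $O$. By (P1),
$\nu^\tau_{f_\la,f_t}=\mu_{f_\la}$ on $O$. So $g_\tau=1$ a.e.\ on $O$, and
$L_{f_\la}f_t\ge\tau$ a.e.\ on $O\times(0,1)$. Since $\tau$ is arbitrary, the lemma
follows.
\end{proof}

\begin{thm}\label{thm:geod}
Let $v_t$ be the weak geodesic joining $v_0,v_1\in\E$. Then
\[
\rho(v_s,v_t)=(t-s)\rho(v_0,v_1)\qquad\text{for }0\le s\le t\le1.
\]
If $v_0,v_1\in\E^\infty$, the rearrangement $\xi_t$ of $\dot f_t$ for $\mu_{f_t}$
satisfies
\begin{equation}\label{eq:speed}
\rho(v_0,v_1)-\frac\delta t\le\xi_t\le\rho(v_0,v_1)+\frac\delta{1-t}
\qquad\text{for }0<t<1.
\end{equation}
\end{thm}

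\begin{proof}
By truncation and Lemma~\ref{lem:cont} we may assume $v_0,v_1\in\E^\infty$. Let
$\rho=\rho(v_0,v_1)$. From \eqref{eq:sandwich} and Lemma~\ref{lem:basic} we get
$\rho(v_0,v_t)\ge\min(\rho-\tau,0)+t\tau$. Take the supremum over $\tau\in\mathbb Q$,
and then repeat the argument for the reversed geodesic. This gives
\begin{equation}\label{eq:half}
\rho(v_0,v_t)\ge t\rho,\qquad\rho(v_t,v_1)\le(1-t)\rho .
\end{equation}
For $s<t$, Lemma~\ref{lem:calib} at the base points $f_s$ and $f_t$ gives
$(t-s)\xi_s\le\rho(f_s,f_t)\le(t-s)\xi_t$. Since $v_t-\delta\le f_t\le v_t$ for all
$t$,
\begin{equation}\label{eq:two}
(t-s)\xi_s-\delta\le\rho(v_s,v_t)\le(t-s)\xi_t+\delta .
\end{equation}
The cases $s=0$ and $t=1$ of \eqref{eq:two}, combined with \eqref{eq:half}, yield
\eqref{eq:speed}. Now let $\ee\to0$ in \eqref{eq:two}. This proves the first
statement for $0<s<t<1$. It extends to the endpoints because $t\mapsto v_t$ is
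uniformly Lipschitz.
\end{proof}

Consequently, if $v_0,v_1\in\E_N$, then $v_t\in\E_N$ and
$d_N(v_s,v_t)=|t-s|d_N(v_0,v_1)$. With Theorem~\ref{thm:energy}, we also recover
that $I$ is affine along weak geodesics in $\E^1$.

\subsection{The distance as an infimum of lengths}
For $w\in\E^\infty$, $h>0$ and a bounded quasi-continuous function $a$, put
$w_h^a=P(w+ha)\in\E^\infty$. Part (i) below is a form of the differentiability
theorem of Berman--Boucksom \cite{BB10}; we recall its short proof.

\begin{lem}\label{lem:tangent}
Let $a,b$ be bounded and quasi-continuous. As $h\to0^+$,
\begin{enumerate}
\item[(i)] $h^{-1}(I(w_h^a)-I(w))\to\int_Xa\,d\mu_w$;
\item[(ii)] $h^{-1}\rho(w_h^a,w_h^b)\to(b-a)^\star$ in $L^1(0,1)$, the rearrangement
being taken for $\mu_w$.
\end{enumerate}
\end{lem}

\begin{proof}
By (P3) and (P7),
$h\int a\,d\mu_{w_h^a}\le I(w_h^a)-I(w)\le h\int a\,d\mu_w$. Since $w_h^a\to w$
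uniformly, (i) follows from (P6).

Next, $(w_h^a+h\tau)\wedge w_h^b=w_h^{\min(a+\tau,b)}$. So Theorem~\ref{thm:energy}
and (i) give
\[
\int_0^1\big(h^{-1}\rho(w_h^a,w_h^b)-\tau\big)_+\longrightarrow
\int_X(b-a-\tau)_+\,d\mu_w\qquad\text{for all }\tau .
\]
The functions $h^{-1}\rho(w_h^a,w_h^b)$ are bounded by $\sup|a-b|$. Hence they converge
in law, and being decreasing they converge in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Theorems~\ref{thm:metric}, \ref{thm:complete} and~\ref{thm:geod}, only
\eqref{eq:length} remains. Let $\gamma$ be a piecewise $C^1$ path from $u$ to $v$, and
denote the integral in \eqref{eq:length} by $\ell_N(\gamma)$. The velocity
$\dot\gamma_t$ is bounded and quasi-continuous. By (P6) its law for $\mu_{\gamma_t}$ is
piecewise continuous in $t$, so the integrand is measurable.

We first show that $d_N(u,v)\le\ell_N(\gamma)$. By \eqref{eq:dual} and scaling, we may
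assume that $N(f)=\int|f|^\star k$ with $k\ge0$ bounded and decreasing and $\int k=1$.
This is an invariant norm that is continuous on $L^1$. Except for finitely many $t$,
\[
\sup|\gamma_{t+h}-P(\gamma_t+h\dot\gamma_t)|=o(h)\qquad\text{as }h\to0^+.
\]
Lemma~\ref{lem:tangent}(ii) then gives
$h^{-1}d_N(\gamma_t,\gamma_{t+h})\to N(\dot\gamma_t;\mu_{\gamma_t})$. So the Lipschitz
function $t\mapsto d_N(u,\gamma_t)$ has derivative at most
$N(\dot\gamma_t;\mu_{\gamma_t})$ a.e., and we integrate.

For the reverse inequality, take $v_0=u$, $v_1=v$ and $f_t$ as in \eqref{eq:moreau}. Join
$v_0$ to $f_0$ and $f_1$ to $v_1$ by affine segments. Each has length at most $\delta$. By
\eqref{eq:speed}, $|\xi_t|\le A$ and dominated convergence, $\ell_N(f)\to d_N(u,v)$ as
$\ee\to0$.
\end{proof}

\subsection{The range $p<1$}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
It remains to show that $(\E^p,d_p)$ is not geodesic for $0\le p<1$. Suppose that
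\[
d_p(\phi,w)+d_p(w,\phi+2)=d_p(\phi,\phi+2).
\]
We will show that $w=\phi$ or $w=\phi+2$. The weight of $d_p$ satisfies
$\chi(|s|)+\chi(|2-s|)>\chi(2)$ for $s\notin\{0,2\}$. So $\rho=\rho(\phi,w)$ takes only
the values $0$ and $2$. By Lemmas~\ref{lem:basic}(iii) and~\ref{lem:compare},
$\phi\le w\le\phi+2$.

For $0<t<1$ let $y_t=(1-t)\phi+tw$. Then $y_t\le(\phi+2t)\wedge w$. By (P7) and
Theorem~\ref{thm:energy},
\[
t\int_X(w-\phi)\,d\mu_{y_t}\le I(y_t)-I(\phi)\le\int_0^1\min(\rho,2t)
=t\,(I(w)-I(\phi)).
\]
Dividing by $t$ and letting $t\to0$ gives $\int(w-\phi)\,d\mu_\phi\le I(w)-I(\phi)$. Hence,
for continuous $a$ and $h>0$,
\[
I(w_h^a)\le I(\phi)+\int_X(w+ha-\phi)\,d\mu_\phi\le I(w)+h\int_Xa\,d\mu_\phi .
\]
By Lemma~\ref{lem:tangent}(i), $\int a\,d\mu_w\le\int a\,d\mu_\phi$ for all continuous $a$.
So $\mu_w=\mu_\phi$, and $w-\phi$ is constant by (P5). This constant equals $\rho$, so it
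is $0$ or $2$.
\end{proof}

\subsection{Connection with the metrics in the literature}\label{sub:lit}
Here $1\le p<\infty$, and we disregard the factor $V^{1/p}$ that comes from normalizing
$\mu_u$. Theorem~\ref{thm:energy} gives $d_1(u,v)=I(u)+I(v)-2I(u\wedge v)$, which is the
metric of \cite{DDL18b,Tru22}. Lemma~\ref{lem:basic}(iii) gives the Pythagorean formula
\begin{equation}\label{eq:pyth}
d_p(u,v)^p=d_p(u,u\wedge v)^p+d_p(u\wedge v,v)^p .
\end{equation}
For a function $F$ with bounded Laplacian, let $P[\phi](F)\in\E^\infty$ be the largest
$\te$-psh function that is $\le F$ and $\preceq\phi$.

\begin{prop}\label{prop:lit}
Let $v_t$ be the weak geodesic joining $v_0,v_1\in\E^\infty$.
\begin{enumerate}
\item[(i)] If $v_0=P[\phi](F)$ with $F$ as above, then $L_{v_0}v_1=\dot v_0$. Hence
$d_p(v_0,v_1)^p=\int_X|\dot v_0|^p\,d\mu_{v_0}$.
\item[(ii)] If $v_0\le v_1$, then $d_p(v_0,v_1)$ is the infimum of
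$\sum_j\|w_{j+1}-w_j\|_{L^p(\mu_{w_j})}$ over all finite chains
$v_0=w_0\le\dots\le w_l=v_1$ in $\E^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \cite{DNT21}, $\mu_{v_0}$ is carried by $\{v_0=F\}$, and every $\te$-psh function
$z\le F$ satisfies $\one_{\{z=F\}}\te_z^n=\one_{\{z=F\}}\te_F^n$. Apply this to $v_0$ and to
$z=v_0\wedge(v_1-\tau)$. With Lemma~\ref{lem:nu}(i), we get
$\nu^\tau_{v_0,v_1}=\one_{\{z=v_0\}}\mu_{v_0}$. By \eqref{eq:sandwich} and \eqref{eq:kis},
$z=\min_t(v_t-t\tau)$. So $\{z=v_0\}=\{\dot v_0\ge\tau\}$ by convexity, and (i) follows from
\eqref{eq:level}.

(ii) Since $0\le L_{w_j}w_{j+1}\le w_{j+1}-w_j$, each sum is at least $d_p(v_0,v_1)$.
Conversely, $v_t$ increases with $t$. Hence so does $f_t$, and $f_0=v_0$. Thus the almost
minimizing paths in the proof of \eqref{eq:length} are increasing. Along such a path the
speed is piecewise continuous by (P6), so the sums over fine partitions converge to its
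length.
\end{proof}

The metrics of \cite{Dar15,DNL20,Gup24a} are given by the formula in (i) on envelopes of
smooth functions, and by decreasing limits elsewhere. By \eqref{eq:dec} they coincide with
$d_p$. In the same way, Lemma~\ref{lem:cont} identifies $\rho$ with Lempert's rise when
$\te$ is K\"ahler and $\phi=0$. Xia \cite{Xia19} builds his metric from the length element
in (ii), and extends it by the Pythagorean formula and decreasing limits. By (ii),
\eqref{eq:pyth} and \eqref{eq:dec}, it also coincides with $d_p$.

\section{Uniform convexity}\label{sec:convex}

\subsection{Comparison triangles}
The proof of the first part adapts the argument for the convexity of $d_1$ in \cite{BDL17}.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
(i) Write $\rho_t=\rho(u_t,v_t)$. Given $a_0,a_1\in\R$, let $a_t=(1-t)a_0+ta_1$. Let $z_t$ be
the weak geodesic joining $(u_0+a_0)\wedge v_0$ and $(u_1+a_1)\wedge v_1$. Then
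$z_t\le(u_t+a_t)\wedge v_t$. Since $I$ is affine along weak geodesics,
Theorem~\ref{thm:energy} gives
\[
\int_0^1(\rho_t-a_t)_+\le I(v_t)-I(z_t)
=(1-t)\int_0^1(\rho_0-a_0)_++t\int_0^1(\rho_1-a_1)_+ .
\]
Add $sa_t$ to both sides and minimize over $a_0$ and $a_1$. We obtain
$\int_0^s\rho_t\le(1-t)\int_0^s\rho_0+t\int_0^s\rho_1$. Equality holds at $s=1$, because
$\int_0^1\rho_t=I(v_t)-I(u_t)$ is affine.

(ii) It suffices to find pairs $(\xi^j,\zeta^j)$, each on some probability space, such that
$(\xi^j)^\star\to\rho(v_0,v_1)$ and $(\zeta^j)^\star\to\rho(v_\la,u)$ in $L^1$, and
\begin{equation}\label{eq:approx}
\limsup_j\int\big(\zeta^j-(t-\la)\xi^j-\tau\big)_+\le\int_0^1(\rho(v_t,u)-\tau)_+
\qquad\text{for all }t,\tau .
\end{equation}
Indeed, the joint laws of these pairs are tight. Any weak limit point is the law of a pair
$(\xi,\zeta)$ of functions on $(0,1)$, which have the required rearrangements. By lower
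semicontinuity, the inequalities \eqref{eq:approx} hold for $(\xi,\zeta)$. Finally,
\[
\int\big(\zeta-(t-\la)\xi\big)=I(u)-I(v_\la)-(t-\la)\big(I(v_1)-I(v_0)\big)
=I(u)-I(v_t)=\int_0^1\rho(v_t,u).
\]

Suppose first that $v_0,v_1\in\E^\infty$. Take $f_t$ as in \eqref{eq:moreau} with $\ee=1/j$,
and put $w=f_\la$. On $X\times(0,1)$ with the measure $\mu_w\otimes dr$, let
\[
\xi^j=\dot f_\la,\qquad\zeta^j=L_wu .
\]
Their rearrangements converge uniformly to the required limits, by \eqref{eq:speed} and
$|w-v_\la|\le\delta$. By Lemma~\ref{lem:calib}, $e_t=L_wf_t-(t-\la)\xi^j$ is nonnegative.
Moreover
\[
\int e_t=I(f_t)-I(f_\la)-(t-\la)\int\xi^j\longrightarrow
I(v_t)-I(v_\la)-(t-\la)\big(I(v_1)-I(v_0)\big)=0 .
\]
Since $\zeta^j-(t-\la)\xi^j=(L_wu-L_wf_t)+e_t$, Theorem~\ref{thm:contr} gives
\[
\int\big(\zeta^j-(t-\la)\xi^j-\tau\big)_+\le\int_0^1(\rho(f_t,u)-\tau)_++\int e_t .
\]
As $f_t\to v_t$ uniformly, \eqref{eq:approx} follows.

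In general, let $v_t^j$ be the weak geodesic with endpoints $\max(v_i,\phi-j)$, $i=0,1$. Let
$(\xi^j,\zeta^j)$ be the pair that the first case provides for it. By \eqref{eq:dec},
$d_1(v_t^j,v_t)\to0$ for every $t$. By \eqref{eq:lidskii}, $\rho(v_t^j,u)\to\rho(v_t,u)$ and
$\rho(v_0^j,v_1^j)\to\rho(v_0,v_1)$ in $L^1$. So these pairs have the required properties.
\end{proof}

\subsection{The modulus of convexity}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Part (i) follows from Theorem~\ref{thm:triangle}(i). For the other parts, let
$u,v_0,v_1\in\E_N$ and $\la\in(0,1)$, and take $\xi,\zeta$ from
Theorem~\ref{thm:triangle}(ii). The functions $a=\zeta+\la\xi$ and $b=\zeta-(1-\la)\xi$ satisfy
\begin{equation}\label{eq:ab}
\begin{aligned}
N(a)&\le d_N(u,v_0),&\qquad N(a-b)&=d_N(v_0,v_1),\\
N(b)&\le d_N(u,v_1),&\qquad N((1-\la)a+\la b)&=d_N(u,v_\la).
\end{aligned}
\end{equation}
Taking $\la=1/2$ gives $\delta_{\E_N}\ge\delta_N$.

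For (iii), let $D=d_N(v_0,v_1)$, and suppose $d_N(v_0,u)=\la D$ and $d_N(u,v_1)=(1-\la)D$. Then
$N(a)\le\la D$, $N(b)\le(1-\la)D$ and $N(a-b)=D$. Strict convexity forces $a=\la(a-b)$. This
means $\zeta=0$, so $u=v_\la$.

For (iv), by \eqref{eq:ab} it suffices to know the same inequalities in $L^p(0,1)$. For
$1<p\le2$ we have
\[
\|(1-\la)a+\la b\|_p^2+(p-1)\la(1-\la)\|a-b\|_p^2\le(1-\la)\|a\|_p^2+\la\|b\|_p^2 .
\]
The case $\la=1/2$ is in \cite{BCL94}. It says that
$t\mapsto\|a+t(b-a)\|_p^2-(p-1)t^2\|a-b\|_p^2$ is convex, which gives the general case. For
$p\ge2$ we integrate the pointwise inequality
\[
|(1-\la)a+\la b|^p+(\la(1-\la))^{p/2}|a-b|^p\le\big((1-\la)a^2+\la b^2\big)^{p/2}
\le(1-\la)|a|^p+\la|b|^p .
\]

It remains to prove that $\delta_{\E_N}\le\delta_N$. Let $N(a),N(b)\le1$ and $N(a-b)>\ee$. By
truncation and lower semicontinuity, it suffices to consider bounded $a,b$. Since $\mu_\phi$
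has no atoms, we may realize the pair $(a,b)$ on $(X,\mu_\phi)$ with the same joint law. Choose
continuous functions $a_j\to a$ and $b_j\to b$ in $L^1(\mu_\phi)$, with
$|a_j|\le\|a\|_\infty$ and $|b_j|\le\|b\|_\infty$.

Let $v_t$ be the weak geodesic joining $v_0=\phi_h^{a_j}$ and $v_1=\phi_h^{b_j}$, and let
$y=\phi_h^{(a_j+b_j)/2}$. By \eqref{eq:sandwich}, $v_{1/2}\le y$. By
Lemma~\ref{lem:tangent}(i),
\[
\|\rho(\phi,y)-\rho(\phi,v_{1/2})\|_1=I(y)-\tfrac12\big(I(v_0)+I(v_1)\big)=o(h)
\]
for fixed $j$. By Lemma~\ref{lem:tangent}(ii), we can therefore choose $h=h_j\to0$ so that, in
$L^1$,
\[
\frac{\rho(\phi,v_0)}{h}\to a^\star,\quad\frac{\rho(\phi,v_1)}{h}\to b^\star,\quad
\frac{\rho(v_0,v_1)}{h}\to(b-a)^\star,\quad
\frac{\rho(\phi,v_{1/2})}{h}\to\Big(\frac{a+b}2\Big)^\star .
\]
Fix $\eta>0$ with $N(a-b)>\ee(1+\eta)$, and put $R=(1+\eta)h$. The first sequence is bounded by
$\|a\|_\infty$. So for large $j$,
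\[
\int_0^s|h^{-1}\rho(\phi,v_0)|^\star\le(1+\eta)\int_0^s|a|^\star\qquad\text{for all }s\in(0,1].
\]
For small $s$ this holds because $|a|^\star(0+)=\|a\|_\infty$, and for the other $s$ it follows
from $L^1$ convergence. By \eqref{eq:hlp}, $d_N(\phi,v_0)\le R$. Likewise $d_N(\phi,v_1)\le R$.

By lower semicontinuity, $d_N(v_0,v_1)>\ee R$ for large $j$, and
$\liminf_jh^{-1}d_N(\phi,v_{1/2})\ge N(\frac{a+b}2)$. Hence
\[
\delta_{\E_N}(\ee)\le1-(1+\eta)^{-1}N\big(\tfrac{a+b}2\big).
\]
Let $\eta\to0$ and take the infimum over $a$ and $b$.
\end{proof}

\end{document}
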